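\documentclass[11pt, a4paper]{amsart}

\usepackage{hyperref}
\usepackage[T1]{fontenc}

\renewcommand\AA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathcal{T}}
\newcommand\OO{\mathcal{O}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\ks{{k^{\mathrm s}}}
\newcommand\kb{{\bar k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rationality of universal torsors]
{Rationality of universal torsors over\\ quartic Del Pezzo surfaces
  over arbitrary fields}
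\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $S$ be a smooth Del Pezzo surface of degree $4$ over a field
  $k$. We prove that every universal torsor over $S$ with a $k$-point
  is $k$-rational. Tschinkel and Zhang showed this in characteristic
  $0$; here $k$ is arbitrary, and may be finite, imperfect, or of
  characteristic $2$. As an application, we find a stably rational
  smooth cubic threefold over every field of odd characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $k$ be a field, with separable closure $\ks$ and algebraic closure
$\kb$. Let $S$ be a smooth Del Pezzo surface of degree $4$ over $k$,
i.e., a smooth intersection of two quadrics in $\PP^4$. Its $16$ lines
are defined over $\ks$, and $\Gal(\ks/k)$ acts on
$\Pic(S_\ks)\cong\ZZ^6$ through the Weyl group of type $\mathbf D_5$.
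Let $T$ be the $k$-torus with character group $\Pic(S_\ks)$. A
\emph{universal torsor} is a $T$-torsor $\TT \to S$ for which the line
bundle attached to each character $D \in \Pic(S_\ks)$ has class $D$.
Every $k$-point of $S$ lifts to a $k$-point of some universal torsor.

\medskip

Colliot-Th\'el\`ene and Sansuc asked whether a universal torsor over a
geometrically rational surface is $k$-rational as soon as it has a
$k$-point \cite[Section~2.8]{CTS}. A positive answer parametrizes the
rational points of the surface by rational varieties. A special case
led to the first stably rational varieties that are not rational
\cite{BCSS}.

In characteristic $0$, the answer is positive for conic bundles with
four singular fibers \cite{CTSk}. Tschinkel and Zhang \cite{TZ}
recently proved that it is positive for all quartic Del Pezzo
surfaces, and deduced that some smooth cubic threefolds are stably
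rational. Scavia, Tschinkel and Zhang \cite{STZ} showed that it is
negative for Del Pezzo surfaces of degree $2$ and $1$.

The proof in \cite{TZ} uses a characteristic $0$ theorem on varieties
with one apparent double point. It also recovers the secant line
through a point $u_1+u_2$ from the vector $u_1-u_2$, which gives no
information in characteristic $2$. Our main result removes all
assumptions on the field.

\begin{theorem}\label{thm:main}
  Let $S$ be a smooth Del Pezzo surface of degree $4$ over an
  arbitrary field $k$. Every universal torsor $\TT$ over $S$ with
  $\TT(k) \ne \emptyset$ is $k$-rational.
\end{theorem}

\begin{corollary}\label{cor:main}
  Let $S$ be as in Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item Let $\TT$ be a universal torsor over $S$. Two points of $S(k)$
    are $R$-equivalent if and only if the fibers of $\TT$ over them
    have the same class in $H^1(k,T)$.
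  \item If $k$ is finitely generated, then $S(k)/R$ is finite.
  \item The surface $S$ is stably $k$-rational if and only if $S(k)
    \ne \emptyset$ and $\Pic(S_\ks)$ is a stably permutation module.
  \end{enumerate}
\end{corollary}

\begin{theorem}\label{thm:cubic}
  Let $k$ be a field of characteristic $\ne 2$. Let $\epsilon=1$ if
  the characteristic is $7$ or $23$, and $\epsilon=-1$ otherwise. Then
  the cubic threefold
  \[(a-3t)y_1^2+4by_1y_2-(a+t)y_2^2 = t^3+at^2-b^2t+\epsilon a^3\]
  in $\PP^4$ is smooth and stably $k$-rational.
\end{theorem}

By \cite{Murre}, this threefold is not rational, even over $\kb$.

\medskip

The proof of Theorem~\ref{thm:main} goes as follows. The torsor $\TT$
is birational to the cone over a variety $Y \subset \PP^{15}$ of
dimension $7$. A general point of $S(k)$ determines a spinor variety
containing $Y$. Inside this spinor variety, $Y$ consists of the
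maximal isotropic subspaces on which a certain bilinear form, neither
symmetric nor alternating, has rank at most $2$. Those which contain a
given general isotropic vector form a copy of
$\PP^1\times\PP^1\times\PP^1$. Hence a general point $y_0\in Y(k)$
gives a rational map $Y \dashrightarrow \PP^4$ whose generic fiber is
birational to a form of $(\PP^1)^3$ passing through $y_0$, and such a
form is rational.

The embedding of $Y$ into a spinor variety by a rescaling of
coordinates is due to Popov \cite[Chapter~6]{Popov}. We verify it on
an affine chart, as Derenthal \cite{Derenthal} does in degrees $3$ and
$2$. The use of a second point of the torsor as the rescaling appears
in work of Serganova and Skorobogatov \cite{SS} and of Sturmfels and
Velasco \cite{SV}. Proposition~\ref{prop:fibers} is analogous to
Kuznetsov's description \cite{Kuznetsov} of the common Lagrangians of
two symplectic forms as a product of lines. Since we need these facts
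in all characteristics, we prove them directly.

\begin{remark}
  Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are new only in
  positive characteristic; in characteristic $0$, we obtain a second
  proof of \cite[Theorem~1.1]{TZ}. We do not settle the question of
  Colliot-Th\'el\`ene and Sansuc for minimal cubic surfaces.
\end{remark}

In Section~\ref{sec:cox}, we introduce coordinates on $\TT$ and show
that its rational points are dense if $k$ is infinite. In
Section~\ref{sec:spinor}, we study the rank condition on the spinor
variety, and in Section~\ref{sec:rescalings}, we show that it defines
$Y$. Section~\ref{sec:rationality} contains the proof of
Theorem~\ref{thm:main}. In Section~\ref{sec:applications}, we deduce
Corollary~\ref{cor:main} and Theorem~\ref{thm:cubic}.

\section{Cox rings of quartic Del Pezzo surfaces}\label{sec:cox}

By \cite{Coombes}, $S_\ks$ is the blow-up of $\PP^2$ in five
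$\ks$-points, no three of which are collinear. They lie on a smooth
conic, so we may assume that they are
\[p_i=(1:e_i:e_i^2), \qquad i \in \{1,\dots,5\},\]
with distinct $e_i \in \ks$. Let $e_{ij}:=e_j-e_i$. The line through
$p_i$, $p_j$ and the conic are defined by
\[L_{ij}:=x_2-(e_i+e_j)x_1+e_ie_jx_0, \qquad C:=x_0x_2-x_1^2.\]
We have
\begin{equation}\label{eq:det}
  e_{ij}L_{ij}(x)=\det(p_i,p_j,x).
\end{equation}
Furthermore, $L_{ij}$ is the value on $(1,e_i)$ and $(1,e_j)$ of a
symmetric bilinear form of determinant $C$. Taking $2\times2$ minors
gives
\begin{equation}\label{eq:conics}
  \begin{split}
    L_{ij}L_{ln}&=L_{il}L_{jn}+e_{in}e_{jl}\,C,\\
    L_{in}L_{jl}&=L_{il}L_{jn}-e_{ij}e_{ln}\,C.
  \end{split}
\end{equation}

Let $\TT$ be a universal torsor over $S$, and let $R:=H^0(\TT,\OO)$.
Then
\[R\otimes_k\ks=\bigoplus_{D\in\Pic(S_\ks)}H^0(S_\ks,\OO(D))\]
is the Cox ring of $S_\ks$. It contains $x_0,x_1,x_2$, and a section
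$\xi(E)$ vanishing on $E$ for each of the $16$ lines $E$. We denote
these sections by $\eta_i$, $\mu_{ij}=\mu_{ji}$, $\lambda$ for the
exceptional curves and the transforms of the ten lines and of the
conic, respectively. We normalize them such that
\begin{equation}\label{eq:coordinates}
  \eta_i\eta_j\mu_{ij}=L_{ij}(x), \qquad \eta_1\cdots\eta_5\lambda=C(x).
\end{equation}
The function field of $\TT_\ks$ is
$\ks(x_0,x_1,x_2,\eta_1,\dots,\eta_5)$.

The grading by the anticanonical degree is Galois invariant, so it
descends to $R$. The part $R_1$ of degree one has dimension $16$, and
the $\xi(E)$ form a basis of $R_1\otimes_k\ks$. Let
\[Y \subset \PP(R_1^*)=\PP^{15}_k\]
be the closure of the image of $\TT$.

\begin{lemma}\label{lem:cone}
  The variety $Y$ is geometrically integral of dimension $7$, and
  $\TT$ is $k$-birational to $Y\times\AA^1$.
\end{lemma}

\begin{proof}
  By \eqref{eq:coordinates}, the $\xi(E)$ generate the function field
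  of $\TT_\ks$. Hence $\TT$ maps birationally to the affine cone over
  $Y$.
\end{proof}

We will use the following standard fact. As $T$ splits over $\ks$, and
$\AA^1_\ks$ has trivial Picard group and only constant units, we have
$H^1(\AA^1_k,T)=H^1(k,T)$. Therefore, the fibers of $\TT$ over
$R$-equivalent points of $S(k)$ are isomorphic.

The next lemma is \cite[Lemma~2.1]{TZ} in characteristic $0$. Its
proof uses the composition of points on cubic surfaces \cite{Manin}.

\begin{lemma}\label{lem:dense}
  If $k$ is infinite and $\TT(k)\ne\emptyset$, then $\TT(k)$ is
  Zariski dense in $\TT$.
\end{lemma}

\begin{proof}
  Let $s\in S(k)$ be the image of a point of $\TT(k)$. As $T(k)$ is
  dense in $T$, it is enough to show that the $R$-equivalence class of
  $s$ is dense in $S$.

  First, we find a $k$-point outside the lines. If some line is
  defined over $k$, then the projection from it is a birational map to
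  $\PP^2$, and this is clear. Otherwise, $s$ lies on no line or on
  exactly two conjugate lines $E,E'$. In the second case, the conic in
  $|{-K_S}-E-E'|$ through $s$ contains neither $E$ nor $E'$. So it is
  smooth, and it has infinitely many $k$-points.

  The blow-up of such a point is a smooth cubic surface $S'=\{F=0\}$.
  Let $s'\in S'(k)$ lie over $s$. A smooth cubic surface with a
  rational point is unirational over any field \cite{Kollar02}, so
  there is a dominant map $\phi:\AA^n\dashrightarrow S'$.

  If $s'=(1:0:0:0)$, then $F=z_0^2F_1+z_0F_2+F_3$ with $F_1\ne0$. The
  derivative $2z_0F_1+F_2$ is non-zero: otherwise the characteristic
  is $2$, and by Euler's identity a common zero of the other three
  partial derivatives is a singular point. Hence the line through $s'$
  and a general point $r$ is not tangent to $S'$ at $r$. Let $\circ$
  denote the third point of intersection with a secant. The map
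  \[\AA^n\times\AA^n\dashrightarrow S', \qquad
  (u,u')\mapsto \phi(u')\circ(\phi(u)\circ s')\]
  is dominant. For general $u$, it is defined at $(u,u)$ and takes the
  value $s'$ there. So its values at $k$-points are $R$-equivalent to
  $s'$, and they are dense.
\end{proof}

\section{The spinor variety}\label{sec:spinor}

In this section, the ground field is algebraically closed, of
arbitrary characteristic. Let $V$ be a vector space with basis
$u_1,\dots,u_5,w_1,\dots,w_5$ and quadratic form
\[q\Bigl(\sum_i (a_iu_i+c_iw_i)\Bigr):=\sum_i a_ic_i.\]
Let $b$ be its polar form; the symbol $\perp$ refers to $b$. The
\emph{spinor variety} $\Sigma$ is the connected component containing
$\langle u_1,\dots,u_5\rangle$ of the variety of $5$-dimensional
subspaces on which $q$ vanishes.

We recall some standard facts (see \cite[Chapter~III]{Chevalley}). Two
members of $\Sigma$ meet in a subspace of odd dimension. A
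$4$-dimensional subspace on which $q$ vanishes lies in exactly one
member of $\Sigma$, and this defines a morphism to $\Sigma$. For an
alternating $5\times5$ matrix $M$, let
\[\Lambda_M:=\Bigl\langle u_i+\sum_j M_{ij}w_j \Bigm| 1\le i\le
5\Bigr\rangle.\]
These subspaces form an open chart $\Sigma^\circ\cong\AA^{10}$.
Interchanging $u_i$ and $w_i$ for an even number of indices gives $16$
such charts, which cover $\Sigma$.

Let $\Pf_m(M)$ be the Pfaffian of $M$ with the $m$-th row and column
removed. The half-spin embedding $\Sigma\subset\PP^{15}$ is given on
$\Sigma^\circ$ by
\[(X_\emptyset:X_{ij}:X_m)=(1:M_{ij}:\Pf_m(M)).\]
The vector $((-1)^m\Pf_m(M))_m$ lies in the kernel of $M$, and spans
it if $\rk M=4$. So the ten quadrics
\begin{equation}\label{eq:quadrics}
  X_\emptyset X_m-\Pf_m(X_{ij}), \qquad \sum_m(-1)^mX_{im}X_m
\end{equation}
vanish on $\Sigma$.

\begin{lemma}\label{lem:projection}
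  Let $\Lambda_0\in\Sigma^\circ$. The differentials of the quadrics
  \eqref{eq:quadrics} at $\Lambda_0$ span a $5$-dimensional space of
  linear forms. The map $\Sigma\dashrightarrow\PP^4$ which they define
  can be identified with
  $\Lambda\mapsto\Lambda\cap\Lambda_0\in\PP(\Lambda_0)$.
\end{lemma}

\begin{proof}
  The first five quadrics define $\Sigma^\circ$ as a graph in
  $\{X_\emptyset\ne0\}$, so their differentials are independent and
  span those of the others. If $\Lambda_0=\Lambda_{M_0}$, these five
  linear forms restrict to the functions $\Pf_m(M-M_0)$ on
  $\Sigma^\circ$. Finally, $\Lambda_M\cap\Lambda_{M_0}$ corresponds to
  the kernel of $M-M_0$.
\end{proof}

\medskip

Let $t=(t_1,\dots,t_5)$ be scalars such that the
$\theta_i:=t_i(1-t_i)$ are distinct. Note that
\begin{equation}\label{eq:theta}
  \theta_j-\theta_i=(t_j-t_i)(1-t_i-t_j).
\end{equation}
We define an endomorphism $\tau$ of $V$ and a bilinear form $\omega$
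by
\[\tau u_i:=t_iu_i,\qquad \tau w_i:=(1-t_i)w_i,\qquad
\omega(x,y):=b(\tau x,y).\]
Then
\begin{equation}\label{eq:omega}
  \omega(x,x)=q(x),\qquad \omega(x,y)+\omega(y,x)=b(x,y).
\end{equation}
In particular, $\omega$ is alternating on each $\Lambda\in\Sigma$. Let
\[Y_t:=\{\Lambda\in\Sigma \mid \rk(\omega|_\Lambda)\le2\},\]
with its reduced structure. In the given basis of $\Lambda_M$, the
matrix of $\omega$ is
\begin{equation}\label{eq:gram}
  \bigl((1-t_i-t_j)M_{ij}\bigr)_{i,j}.
\end{equation}

\begin{lemma}\label{lem:irreducible}
  The variety $Y_t$ is irreducible of dimension $7$.
\end{lemma}

\begin{proof}
  By \eqref{eq:theta} and \eqref{eq:gram}, $Y_t\cap\Sigma^\circ$ is a
  rescaling of the affine cone over $\Gr(2,5)$. The same holds in the
  other charts, since replacing $t_i$ by $1-t_i$ does not change
  $\theta_i$. A point with $M_{ij}\ne0$ also lies in the chart
  obtained by the interchanges at $i$ and $j$. Such steps connect all
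  $16$ charts.
\end{proof}

For $v=\sum_i(a_iu_i+c_iw_i)$ with $q(v)=0$, consider
\[f_v(\sigma):=\sum_{i=1}^5 a_ic_i\prod_{j\ne i}(\theta_j-\sigma).\]
This polynomial has degree at most $3$, and its coefficient of
$\sigma^3$ is $\sum_i a_ic_i\theta_i=q(\tau v)$. By Lagrange
interpolation, every polynomial of degree at most $3$ occurs. Let
$Q^\circ$ be the dense open subset of the quadric
$\{q=0\}\subset\PP(V)$ where $f_v$ has degree $3$ and distinct roots
$\sigma_1,\sigma_2,\sigma_3$ with $\sigma_j\ne\theta_i$ and
$4\sigma_j\ne1$. Let
\[I:=\{(\Lambda,v)\in Y_t\times Q^\circ\mid v\in\Lambda\}.\]
This is an open subset of a $\PP^4$-bundle over $Y_t$, so it is
reduced.

\begin{proposition}\label{prop:fibers}
  Every scheme-theoretic geometric fiber $I_v$ of $I\to Q^\circ$ is
  isomorphic to $(\PP^1)^3$. For each $\Lambda_0\in I_v$, there is a
  $\Lambda\in I_v$ with $\Lambda\cap\Lambda_0=\langle v\rangle$.
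\end{proposition}

For $v\in Q^\circ$, we have $q(\tau v)\ne0$ and $b(\tau v,v)=q(v)=0$.
Hence
\[V_v:=\langle v,\tau v\rangle^\perp/\langle v\rangle\]
has dimension $7$. By \eqref{eq:omega}, the forms $q$, $b$ and
$\omega$ descend to $V_v$. We begin with a normal form.

\begin{lemma}\label{lem:normal}
  Choose $s_j$ with $s_j(1-s_j)=\sigma_j$. There is a basis
  $f_1,f_2,f_3$, $g_1,g_2,g_3$, $n$ of $V_v$ such that
  \[\omega(f_j,g_j)=s_j,\qquad\omega(g_j,f_j)=1-s_j,\qquad\omega(n,n)=1,\]
  and $\omega$ vanishes on all other pairs of basis vectors.
\end{lemma}

\begin{proof}
  Let $h(\sigma):=\sum_i a_ic_i/(\theta_i-\sigma)$, which has simple
  zeros at the $\sigma_j$. For $\sigma=s(1-s)\ne\theta_i$, let
  $x_s:=(\tau-s)^{-1}v$. Using $(t_i-s)(1-t_i-s)=\theta_i-\sigma$, we
  find
  \[b(x_s,v)=(1-2s)h(\sigma),\qquad
  b(x_s,x_{1-s})=2h(\sigma)-(1-4\sigma)h'(\sigma).\]

  Now let $s$ run through the six distinct values $s_j$, $1-s_j$. Then
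  $b(x_s,v)=0$ and $b(x_s,x_{1-s})\ne0$. As $\tau x_s=v+sx_s$, we have
  for all $y\in v^\perp$
  \begin{equation}\label{eq:eigen}
    \omega(x_s,y)=s\,b(x_s,y),\qquad \omega(y,x_s)=(1-s)\,b(x_s,y).
  \end{equation}
  Taking $y=v$ shows that $x_s$ defines an element of $V_v$. Comparing
  the two resulting expressions for $\omega(x_s,x_{s'})$ shows that
  $b(x_s,x_{s'})=0$ unless $s'=1-s$.

  Let $f_j:=x_{s_j}$, and let $g_j$ be the multiple of $x_{1-s_j}$
  with $b(f_j,g_j)=1$. These vectors span a $6$-dimensional subspace
  of $V_v$ on which $b$ is non-degenerate. Let $n$ span its orthogonal
  complement. If $q(n)=0$, then $n$ lies in the radical of $b$ on
  $V_v$, so it is a multiple of the class of $\tau v$; this
  contradicts $q(\tau v)\ne0$. Hence we may assume $q(n)=1$. The
  values of $\omega$ follow from \eqref{eq:omega} and
  \eqref{eq:eigen}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibers}]
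  Consider the Grassmann bundle over $Q^\circ$ of $3$-dimensional
  subspaces $U\subset V_v$. It has relative dimension $12$. Let $J$ be
  the closed subscheme defined by the nine equations $\omega|_U=0$.

  We first show that each geometric fiber $J_v$ is isomorphic to
  $(\PP^1)^3$. The torus $\Gm^3$ acts on $V_v$ by $f_j\mapsto z_jf_j$,
  $g_j\mapsto z_j^{-1}g_j$, $n\mapsto n$, and it preserves $\omega$.
  Its fixed points on $J_v$ are the eight subspaces spanned by one
  vector from each pair $\{f_j,g_j\}$. The standard affine charts of
  the Grassmannian around these points are invariant, so they cover
  $J_v$ by Borel's fixed point theorem.

  In the chart around $\langle f_1,f_2,f_3\rangle$, the subspace $U$
  has a basis $f_j+\sum_l Z_{jl}g_l+y_jn$, and the equations are
  \[s_jZ_{lj}+(1-s_l)Z_{jl}+y_jy_l=0, \qquad j,l\in\{1,2,3\}.\]
  For $j=l$, they give $Z_{jj}=-y_j^2$. For $j\ne l$, they form a
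  linear system for $Z_{jl},Z_{lj}$ with determinant $1-s_j-s_l$,
  which is non-zero because $\sigma_j\ne\sigma_l$. So this chart of
  $J_v$ is $\AA^3$, with coordinates $y_j$ on which the torus acts by
  $z_j^{-1}$. The same holds in the other seven charts, with $z_j$
  inverted whenever $f_j$ and $g_j$ are interchanged. A point with
  $y_j\ne0$ has $Z_{jj}\ne0$, so it also lies in the chart obtained by
  the interchange at $j$. Thus $J_v$ is a smooth toric variety whose
  fan consists of the eight octants, i.e., $J_v\cong(\PP^1)^3$. In
  particular, the nine equations have independent differentials along
  the fibers, so $J$ is smooth.

  Next, we show $I\cong J$ over $Q^\circ$. Let $(\Lambda,v)\in I$. As
  $q(\tau v)\ne0$, we have $\tau v\notin\Lambda=\Lambda^\perp$, so the
  linear form $\omega(v,\cdot)$ is non-zero on $\Lambda$. The
  alternating form $\omega|_\Lambda$ of rank $2$ vanishes on its
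  kernel. Hence
  \[U:=(\Lambda\cap(\tau v)^\perp)/\langle v\rangle\]
  lies in $J_v$. Conversely, the preimage in $V$ of $U\in J_v$ is a
  $4$-dimensional subspace on which $\omega$ and $q$ vanish. It lies
  in a unique $\Lambda\in\Sigma$, and $\rk(\omega|_\Lambda)\le2$. As
  $I$ and $J$ are reduced, these constructions are mutually inverse
  morphisms.

  Finally, let $\Lambda_0\in I_v$ correspond to $U_0$. We may assume
  that $U_0$ lies in the chart around $\langle f_1,f_2,f_3\rangle$.
  Let $\Lambda$ correspond to $U=\langle g_1,g_2,g_3\rangle$. Since
  $U\cap U_0=0$, the dimension of $\Lambda\cap\Lambda_0$ is at most
  $2$. As it is odd, it equals $1$.
\end{proof}

\section{Rescalings}\label{sec:rescalings}

We return to the situation of Section~\ref{sec:cox}. Let $\Delta_m$ be
the product of the $e_{ij}$ over all $i<j$ different from $m$. For
$z\in\TT(\kb)$, consider the linear forms
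\begin{equation}\label{eq:rescaling}
  X_\emptyset:=\lambda(z)\,\lambda,\qquad
  X_{ij}:=e_{ij}\,\mu_{ij}(z)\,\mu_{ij},\qquad
  X_m:=\Delta_m\,\eta_m(z)\,\eta_m.
\end{equation}
If the image of $z$ in $S$ lies on no line, they are coordinates on
$\PP^{15}_\kb$.

\begin{lemma}\label{lem:embedding}
  For every $z$, the quadrics \eqref{eq:quadrics} in the forms
  \eqref{eq:rescaling} vanish on $Y$.
\end{lemma}

\begin{proof}
  We mark values at $z$ by a prime. By density, we may assume that all
  coordinates involved are non-zero. Let $i<j<l<n$ be the indices
  different from $m$, and let
  \[\alpha:=e_{ij}e_{ln},\qquad\gamma:=e_{in}e_{jl},\qquad
  B:=L_{il}L_{jn}.\]
  Then $e_{il}e_{jn}=\alpha+\gamma$ and
  $\Delta_m=\alpha\gamma(\alpha+\gamma)$. By \eqref{eq:conics} and
  \eqref{eq:coordinates}, the product of $\Pf_m(X_{ij})$ and
  $\prod_{r\ne m}\eta_r\eta_r'$ is
  \[\alpha(B+\gamma C)(B'+\gamma C')-(\alpha+\gamma)BB'
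  +\gamma(B-\alpha C)(B'-\alpha C')=\Delta_mCC'.\]
  Hence
  $\Pf_m(X_{ij})=\Delta_m\lambda\lambda'\eta_m\eta_m'=X_\emptyset
  X_m$. So the point lies in $\Sigma^\circ$, and the other five
  quadrics vanish as well.
\end{proof}

\begin{lemma}\label{lem:descent}
  Let $z\in\TT(\ks)$ lie over a point $p\in S(k)$ outside the lines.
  Then the space of quadrics on $\PP^{15}_\ks$ spanned by
  \eqref{eq:quadrics} is defined over $k$.
\end{lemma}

\begin{proof}
  We describe these quadrics without coordinates. Let $D$ be one of
  the ten classes of conics on $S_\ks$. The pencil $|D|$ has four
  singular members $E_r+E_r'$. The products $s_r:=\xi(E_r)\xi(E_r')$
  are pairwise independent in the $2$-dimensional space
  $H^0(S_\ks,\OO(D))$. Any three of the symmetric tensors $s_r\otimes
  s_r$ are independent, so up to a scalar there is a unique relation
  \[\sum_{r=1}^4\gamma_r\,s_r\otimes s_r=0.\]
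  Consider the quadric
  \[P_{D,z}:=\sum_{r=1}^4\gamma_r\,s_r(z)\,\xi(E_r)\,\xi(E_r')\]
  on $\PP^{15}_\ks$. Up to a scalar, it does not depend on the
  normalization of the $\xi(E)$, nor on the choice of $z$ over $p$.
  Therefore, $\Gal(\ks/k)$ permutes the ten lines $\ks\cdot P_{D,z}$.

  After the substitution \eqref{eq:rescaling}, there is for each $D$
  one quadric in \eqref{eq:quadrics} of the form
  $\sum_r\gamma_r's_r(z)\xi(E_r)\xi(E_r')$, with $\gamma_r'\ne0$
  independent of $z$. Lemma~\ref{lem:embedding} says that
  $\sum_r\gamma_r's_r\otimes s_r=0$. So this quadric is a multiple of
  $P_{D,z}$.
\end{proof}

\begin{lemma}\label{lem:rank}
  There is a dense open subset $S^\circ\subset S_\kb$, disjoint from
  the lines, with the following property. If $z$ lies over $S^\circ$,
  then the coordinates \eqref{eq:rescaling} identify $Y_\kb$ with
  $Y_t$ for some $t$ with distinct $\theta_i$.
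\end{lemma}

\begin{proof}
  Let $p$ be a point outside the lines, which we regard as a point of
  $\PP^2$, and let $z$ lie over $p$. The projection from $p$ maps
  $p_1,\dots,p_5$ to five distinct points of $\PP^1$. They define a
  point $\beta(p)$ of the moduli space $M_{0,5}$. Let
  $W\subset\AA^5$ be the set of all $t$ such that
  $(\theta_1,\dots,\theta_5)$ is projectively equivalent to
  $(e_1,\dots,e_5)$.

  Suppose that $\beta(p)$ is the class of some $t\in W$. Write
  $A_{ij}\sim B_{ij}$ if there are $d_i\in\kb^*$ with
  $A_{ij}=d_id_jB_{ij}$ for all $i\ne j$. By \eqref{eq:det},
  \eqref{eq:coordinates} and \eqref{eq:theta}, we have
  \[e_{ij}\,\mu_{ij}(z)\sim t_j-t_i,\qquad
  e_{ij}\sim(t_j-t_i)(1-t_i-t_j).\]
  Hence $\mu_{ij}(z)^{-1}\sim1-t_i-t_j$. On $Y$, the matrix
  $(X_{ij}/\mu_{ij}(z))=(e_{ij}\mu_{ij})$ has rank at most $2$ by
  \eqref{eq:det}. So $Y_\kb\subset Y_t$ by Lemma~\ref{lem:embedding}
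  and \eqref{eq:gram}, and equality follows from Lemma~\ref{lem:cone}
  and Lemma~\ref{lem:irreducible}.

  It remains to show that $\beta$ and $W\to M_{0,5}$ are dominant. The
  cross-ratio of the images of four of the $p_i$ determines the smooth
  conic through these four points and $p$. Two choices of four points
  give different conics, so $\beta$ has finite fibers and is dominant.

  The set $W$ has dimension $3$. Let $\theta(x):=x(1-x)$, and suppose
  that $t$ and $h(t)$ lie in $W$ for some $h\in\PGL_2$. Then there is
  a $g\in\PGL_2$ such that $\theta\circ h$ and $g\circ\theta$ agree at
  $t_1,\dots,t_5$. As these maps have degree $2$, they are equal.
  Hence $h$ commutes with the covering involution $x\mapsto1-x$ of
  $\theta$, whose centralizer has dimension $1$ in every
  characteristic. So the fibers of $W\to M_{0,5}$ have dimension at
  most $1$, and this map is dominant.
\end{proof}

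\section{Rationality}\label{sec:rationality}

\begin{proposition}\label{prop:infinite}
  If $k$ is infinite and $\TT(k)\ne\emptyset$, then $Y$ is
  $k$-rational.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:dense}, there is a $z\in\TT(k)$ over $S^\circ$. We
  use it to identify $Y_\kb$ with $Y_t$ as in Lemma~\ref{lem:rank}.
  The image of $I\to Y_t$ is open and non-empty. By
  Lemma~\ref{lem:dense} again, there is a $y_0\in Y(k)$ whose subspace
  $\Lambda_0$ lies in $\Sigma^\circ$ and in this image. Then the
  generic point of $\PP(\Lambda_0)$ lies in $Q^\circ$.

  By Lemma~\ref{lem:descent}, the span of the differentials at $y_0$
  of the quadrics \eqref{eq:quadrics} is defined over $k$. It gives a
  linear projection $\pi:\PP^{15}_k\dashrightarrow\PP^4_k$, which is
  $\Lambda\mapsto\Lambda\cap\Lambda_0$ on $\Sigma$ by
  Lemma~\ref{lem:projection}.

  Let $K:=k(\PP^4)$, and let $v\in\PP(\Lambda_0)(\bar K)$ be the
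  geometric generic point. On the open subset of $Y_t$ where
  $\Lambda\cap\Lambda_0$ is a line, the scheme-theoretic fiber of
  $\pi$ over $v$ is defined by the condition $v\in\Lambda$. So it is
  an open subscheme of $I_v$, and it is non-empty by
  Proposition~\ref{prop:fibers}. In particular, $\pi$ induces a
  dominant map $Y\dashrightarrow\PP^4_k$.

  Let $F\subset Y_K$ be the scheme-theoretic closure of its generic
  fiber. Then
  \[K(F)=k(Y),\qquad F_{\bar K}=I_v\cong(\PP^1)^3.\]
  Since $v\in\Lambda_0$, we have $y_0\in F(K)$.

  The automorphism group scheme of $(\PP^1)^3$ is the smooth group
  $\PGL_2^3\rtimes\mathfrak S_3$. Hence $F$ is a Weil restriction
  $R_{L/K}(\Gamma)$, where $L$ is an \'etale cubic $K$-algebra and
  $\Gamma$ is a smooth conic over $L$. As $\Gamma(L)=F(K)$ is
  non-empty, $\Gamma\cong\PP^1_L$, so $F$ contains
  $R_{L/K}(\AA^1)\cong\AA^3_K$ as an open subset. Therefore, $k(Y)$ is
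  purely transcendental over $K$, and hence over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k$ be arbitrary. We apply Proposition~\ref{prop:infinite} over
  the infinite field $k(\AA^1)$. It shows that $Y\times\AA^1$ is
  $k$-rational. By Lemma~\ref{lem:cone}, so is $\TT$.
\end{proof}

\section{Applications}\label{sec:applications}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} by the
arguments of \cite{CTS} and \cite{BCSS}. We give them in a form which
does not need resolution of singularities.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  (1) One direction was noted in Section~\ref{sec:cox}. If the fibers
  over $s,s'\in S(k)$ have the same class, we may twist $\TT$ such
  that $s,s'$ lift to $y,y'\in\TT(k)$. Then $\TT$ is rational. Hence,
  over $K:=k(\TT\times\TT)$, the images in $S(K)$ of the two generic
  points of $\TT$ are $R$-equivalent. A regular system of parameters
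  at $(y,y')$ gives a chain of discrete valuations which specializes
  these images to $s$ and $s'$. For a projective scheme over a
  discrete valuation ring, specialization preserves $R$-equivalence
  (see \cite{Kollar04}). So $s$ and $s'$ are $R$-equivalent.

  (2) We may assume $S(k)\ne\emptyset$ and fix $\TT$. Let $k'/k$ be a
  finite Galois extension with group $G$ which splits $T$. Choose a
  normal finitely generated ring $A$ with fraction field $k$ over
  which $T$, the projective surface $S$ and $\TT$ spread out, and
  whose normalization $A'$ in $k'$ is \'etale over $A$. The unit group
  and the class group of $A'$ are finitely generated
  \cite[Chapter~2]{Lang}. After localizing $A$, the class group is
  trivial. With $N$ the cocharacter group of $T$, we obtain an exact
  sequence
  \[0\to T(A')\to T(k')\to N\otimes\Div(A')\to0.\]
  A point of $S(k)$ extends over the local ring of every prime of
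  height one of $A$. So its class in $H^1(G,T(k'))$ maps to zero in
  $H^1(G,N\otimes\Div(A'))$, and it comes from the finite group
  $H^1(G,T(A'))$. Now we apply (1).

  (3) The conditions are necessary by the Lang--Nishimura lemma and
  \cite[Proposition~2.A.1]{CTS}. If they hold, there are quasi-trivial
  tori $P_1,P_2$ with $T\times P_1\cong P_2$, and there is a rational
  universal torsor $\TT$. By Hilbert's Theorem~90, $\TT$ is birational
  to $S\times T$. Hence $S\times P_2$ is birational to $\TT\times
  P_1$, and $P_1,P_2$ are rational.
\end{proof}

For Theorem~\ref{thm:cubic}, we adapt the construction of
\cite[Section~5]{TZ} such that it also works in characteristic $3$.
The Weyl group of type $\mathbf D_5$ acts on the five pairs of conic
classes by signed permutations with an even number of sign changes.
Let $G$ be the subgroup of the elements which permute the first three
pairs among themselves, changing none of their signs if this
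permutation is even, and all three if it is odd. This is the group of
type $I_3$ in \cite[Proposition~4.1]{TZ}. By the proof of
\cite[Lemma~4.2]{TZ}, the Picard lattice is a stably permutation
$G$-module. This statement concerns only the lattice.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
  Write the equation of the threefold $X$ as $Q(y_1,y_2)=f(t,a,b)$.
  The three coefficients of the binary form $Q$ are independent linear
  forms in $t,a,b$, and its discriminant is $4\delta$, where
  \[\delta:=(a-3t)(a+t)+4b^2.\]
  On the other hand, $\delta$ is the discriminant with respect to $s$
  of
  \[\frac{f(s,a,b)-f(t,a,b)}{s-t}=s^2+(t+a)s+t^2+at-b^2.\]
  So the roots $\rho_1,\rho_2,\rho_3$ of $f$ as a polynomial in $t$
  satisfy
  \begin{equation}\label{eq:roots}
    \delta(\rho_i,a,b)=(\rho_j-\rho_l)^2,\qquad\{i,j,l\}=\{1,2,3\}.
  \end{equation}

  The discriminant of $f$ with respect to $t$ is
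  \[-(27+4\epsilon)a^6-18\epsilon a^4b^2+a^2b^4+4b^6.\]
  As a cubic form in $a^2,b^2$, it has leading coefficient $-23$ and
  discriminant $-2^{10}\cdot7^3$ if $\epsilon=-1$, and leading
  coefficient $-31$ and discriminant $-2^7\cdot13^3$ if $\epsilon=1$.
  By the choice of $\epsilon$, the sextic has six distinct roots.
  Hence the plane cubic $f=0$ is smooth. By \eqref{eq:roots}, it meets
  the conic $\delta=0$ in six distinct points, so it does so
  transversally.

  A singular point of $X$ with $y_1=y_2=0$ would give a singular point
  of $f=0$. At any other singular point, the gradient of $f$ with
  respect to the coefficients of $Q$ is $(y_1^2,y_1y_2,y_2^2)\ne0$,
  and $(y_1:y_2)$ is a double root of $Q$. Then $\delta=f=0$, and the
  two curves are tangent. Thus $X$ is smooth.

  The generic fiber of $(a:b):X\dashrightarrow\PP^1$ is a cubic
  surface $S'$ over $K:=k(b/a)$ which contains the line
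  $\ell=\{t=a=0\}$. The discriminant of the conic bundle given by
  $\ell$ is $\delta f$, as a binary form in $t,a$ over $K$. It has
  five distinct roots, by \eqref{eq:roots} and because $\delta$ has
  discriminant $16+48(b/a)^2\ne0$. Hence $S'$ is smooth, and the
  contraction of $\ell$ is a quartic Del Pezzo surface $S$ with a
  $K$-point. The five pairs of conic classes on $S$ correspond to the
  five singular fibers of the conic bundle.

  By \eqref{eq:roots}, the two components of the fiber at $\rho_i$
  correspond to the two square roots $\pm(\rho_j-\rho_l)$. We label
  them using the cyclic order of $i,j,l$. An even permutation of the
  $\rho_i$ preserves all three labels, and an odd permutation changes
  all three. So the Galois group of $K$ acts through a conjugate of
  $G$. By Corollary~\ref{cor:main}, $S$ is stably $K$-rational, and
  therefore $X$ is stably $k$-rational.
\end{proof}

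\begin{thebibliography}{BCSS85}

\bibitem[BCSS85]{BCSS} A.~Beauville, J.-L. Colliot-Th\'el\`ene,
  J.-J. Sansuc, and P.~Swinnerton-Dyer. Vari\'et\'es stablement
  rationnelles non rationnelles. \emph{Ann. of Math. (2)},
  121:283--318, 1985.

\bibitem[Che54]{Chevalley} C.~Chevalley. \emph{The algebraic theory of
    spinors}. Columbia University Press, 1954.

\bibitem[Coo88]{Coombes} K.~R. Coombes. Every rational surface is
  separably split. \emph{Comment. Math. Helv.}, 63:305--311, 1988.

\bibitem[CTS87]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. La
  descente sur les vari\'et\'es rationnelles, II. \emph{Duke Math. J.},
  54:375--492, 1987.

\bibitem[CTSk87]{CTSk} J.-L. Colliot-Th\'el\`ene and
  A.~N. Skorobogatov. $R$-equivalence on conic bundles of degree $4$.
  \emph{Duke Math. J.}, 54:671--677, 1987.

\bibitem[Der07]{Derenthal} U.~Derenthal. Universal torsors of Del
  Pezzo surfaces and homogeneous spaces. \emph{Adv. Math.},
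  213:849--864, 2007.

\bibitem[Kol02]{Kollar02} J.~Koll\'ar. Unirationality of cubic
  hypersurfaces. \emph{J. Inst. Math. Jussieu}, 1:467--476, 2002.

\bibitem[Kol04]{Kollar04} J.~Koll\'ar. Specialization of zero cycles.
  \emph{Publ. Res. Inst. Math. Sci.}, 40:689--708, 2004.

\bibitem[Kuz15]{Kuznetsov} A.~Kuznetsov. On K\"uchle varieties with
  Picard number greater than $1$. \emph{Izv. Math.}, 79:698--709, 2015.

\bibitem[Lan83]{Lang} S.~Lang. \emph{Fundamentals of Diophantine
    geometry}. Springer, 1983.

\bibitem[Man86]{Manin} Yu.~I. Manin. \emph{Cubic forms}.
  North-Holland, second edition, 1986.

\bibitem[Mur73]{Murre} J.~P. Murre. Reduction of the proof of the
  non-rationality of a non-singular cubic threefold to a result of
  Mumford. \emph{Compositio Math.}, 27:63--82, 1973.

\bibitem[Pop01]{Popov} O.~N. Popov. Del Pezzo surfaces and algebraic
  groups. Diplomarbeit, Universit\"at T\"ubingen, 2001.

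\bibitem[SS10]{SS} V.~V. Serganova and A.~N. Skorobogatov. On the
  equations for universal torsors over del Pezzo surfaces.
  \emph{J. Inst. Math. Jussieu}, 9:203--223, 2010.

\bibitem[STZ26]{STZ} F.~Scavia, Yu. Tschinkel, and Z.~Zhang. Stably
  irrational universal torsors over geometrically rational surfaces.
  arXiv:2612.51127, 2026.

\bibitem[SV10]{SV} B.~Sturmfels and M.~Velasco. Blow-ups of
  $\PP^{n-3}$ at $n$ points and spinor varieties. \emph{J. Commut.
    Algebra}, 2:223--244, 2010.

\bibitem[TZ26]{TZ} Yu. Tschinkel and Z.~Zhang. Universal torsors over
  quartic del Pezzo surfaces and stable rationality. arXiv:2608.20029,
  2026.

\end{thebibliography}

\end{document}
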